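\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\textsc{Empty}}
\newcommand{\NE}{\textsc{Nonempty}}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\tp}{\operatorname{type}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\Hist}{\operatorname{Hist}}
\newcommand{\Op}{\mathcal O}
\newcommand{\Ro}{\mathcal R}
\newcommand{\tri}{\bigtriangledown}
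\newcommand{\seq}[1]{\langle #1\rangle}

\title[Winning strategies and winning $3$-tactics]
{On winning strategies and winning $3$-tactics:
Telg\'arsky's conjecture under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A44, 03E05, 54A25}
\keywords{Banach--Mazur game, tactic, Telg\'arsky's conjecture, GCH}

\begin{document}

\begin{abstract}
A strategy in the Banach--Mazur game is a {\em $k$-tactic} iff it uses
only the last $k$ moves of the opponent. Telg\'arsky conjectured that for
every $k$ there is a space on which \NE{} has a winning $(k+1)$-tactic,
but no winning $k$-tactic. For regular spaces this was known to be false
under GCH${}+\Box$.

We show that GCH alone refutes the conjecture for regular spaces. In
fact, a winning strategy of \NE{} on a regular space $X$ can be replaced
by a winning $3$-tactic provided
\begin{enumerate}[(i)]
\item GCH holds, or
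\item CH holds and $X$ is ccc, or
\item $\pi w(U)>2^{c(U)}$ for each nonempty open $U\subs X$.
\end{enumerate}
All three statements follow from one ZFC theorem on separative posets.
We also give a version for spaces without separation axioms, and new
conditions under which a $2$-tactic exists.
\end{abstract}

\maketitle

\section{Introduction}

In the {\em Banach--Mazur game} on a space $X$ two players build a
sequence $U_0\supseteq V_0\supseteq U_1\supseteq V_1\supseteq\cdots$ of
nonempty open sets. \E{} chooses the sets $U_n$, \NE{} chooses the sets
$V_n$, and \NE{} wins iff $\bigcap_{n<\omega}U_n\ne\empt$.

We say that a strategy of \NE{} is a {\em $k$-tactic} iff $V_n$ depends
only on the last $k$ of the sets $U_0,\dots,U_n$.

Debs \cite{D} found a completely regular space on which \NE{} has a
winning $2$-tactic, but no winning $1$-tactic. Telg\'arsky
\cite[p.~236]{T} conjectured that $k+1$ can be separated from $k$ in this
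way for every $k$; see also \cite{BJS}. Brian, Dow, Milovich and
Yengulalp \cite{BDMY} refuted the conjecture for regular spaces from GCH
together with a weak form of $\Box$. They derived the principle
\begin{enumerate}
\item[$(\tri)$] every separative $\kappa$-cc poset has a dense subset $Q$
such that each condition extends fewer than $\kappa$ members of $Q$,
\end{enumerate}
which, by a coding argument of Galvin, turns winning strategies into
winning $2$-tactics. Then Brian, Dow and Shelah \cite{BDS} proved,
relative to a huge cardinal, that $\tri$ does not follow from GCH, not
even for ccc posets. So these two papers leave the following question
open:
\begin{enumerate}
\item[] {\em Does GCH alone imply that Telg\'arsky's conjecture is false
for regular spaces?}
\end{enumerate}
We show that it does.

One counting step, Lemma \ref{lm:count}(1), is phrased in terms of types,
as in a method which Shelah and Soukup
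\cite[Section 3]{SS} used to construct homogeneous, but not transitive
permutation groups. They take a cofinal family of small sets of ordinals,
and view each member, with its ordering and the traces of the other
members, as a structure. However large the family is, these structures
have few isomorphism types, and what is done for the types can be carried
back along order isomorphisms. They need each member to carry few traces,
and they use $\Box$ to find such families. A position of a game involves
only finitely many traces, so we will not need this restriction.

In section \ref{sec:labels} we represent a dense subset of an arbitrary
separative poset by a family of small sets of ordinals
(Theorem \ref{tm:labels}). A position is then determined by its last move
and its type.

In section \ref{sec:three} we show how \NE{} can store the type in the
play and read it back from three consecutive moves. This gives a ZFC
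theorem (Theorem \ref{tm:main}) and the answer to the question above
(Corollary \ref{cor:main}).

In section \ref{sec:nonregular} we replace regularity by an equality of
two cardinal functions (Theorem \ref{tm:nonregular}).

Section \ref{sec:two} deals with $2$-tactics. Under GCH they suffice on a
regular space unless the $\pi$-weight of some open set is the successor
of a singular cardinal (Corollary \ref{cor:two}). We do not know whether
this exception is necessary, so our results do not exclude the single
instance $k=2$ of the conjecture.

\medskip

We close the introduction by fixing the terminology. Posets and spaces
are nonempty. For a poset $P$, $p\in P$ and $Q\subs P$ write
\[
P\res p=\{r\in P:r\le p\}\quad\text{and}\quad
Q^{\ge p}=\{q\in Q:p\le q\}.
\]
An {\em antichain} is a set of pairwise incompatible elements. $S(P)$ is
the least cardinal which is not the size of an antichain, and $\pi(P)$ is
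the least size of a dense subset. $P$ is {\em separative} iff
$p\not\le q$ implies that some $r\le p$ is incompatible with $q$. If $P$
is separative, then so is every $P\res p$.

For a space $X$ let $\Op(X)$ be the poset of nonempty open sets, and let
$\Ro(X)$ be the poset of nonempty regular open sets, both ordered by
inclusion. The latter is separative. The $\pi$-weight of $X$ is
$\pi w(X)=\pi(\Op(X))$, and $c(X)$ is the cellularity of $X$. We call $X$
{\em quasi-regular} iff each nonempty open set contains the closure of a
nonempty open set. Regular spaces are quasi-regular, and if $X$ is
quasi-regular, then $\Ro(X)$ is dense in $\Op(X)$.

\begin{definition}
A {\em strategy} on a poset $P$ is a function $\sigma$ from the nonempty
finite sequences of elements of $P$ into $P$ such that
$\sigma(p_0,\dots,p_n)\le p_n$. A {\em $\sigma$-run} is a finite or
infinite sequence $\seq{p_0,p_1,\dots}$ with
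$p_{n+1}\le\sigma(p_0,\dots,p_n)$ whenever $p_{n+1}$ is defined.

Let $\tail_k(s)$ be the sequence of the last $k$ terms of $s$, or $s$
itself if $s$ is shorter than $k$. We say that $\sigma$ is a
{\em $k$-tactic} iff $\sigma(s)=\sigma(\tail_k(s))$ for all $s$.
\end{definition}

\begin{definition}
Two infinite decreasing sequences are {\em equivalent} iff each term of
either one is above some term of the other. A strategy $\tau$
{\em simulates} $\sigma$ iff every infinite $\tau$-run is equivalent to
an infinite $\sigma$-run. We say that $P$ is {\em $k$-tactical} iff every
strategy on $P$ is simulated by a $k$-tactic.
\end{definition}

Equivalent sequences of open sets have the same intersection. So if
$\Op(X)$ is $k$-tactical and \NE{} has a winning strategy on $X$, then
she has a winning $k$-tactic.

\section{Conditions as small sets of ordinals}\label{sec:labels}

\begin{definition}
A {\em labelling} of a poset $P$ is a sequence
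$\seq{h_\zeta:\zeta<\delta}$ of elements of $P$, where $\delta$ is an
ordinal. Given a labelling, for $p\in P$ put
\begin{align*}
A(p)&=\{\zeta<\delta:p\le h_\zeta\},\\
N(p)&=\{\zeta<\delta:\text{$p$ and $h_\zeta$ are compatible}\}.
\end{align*}
\end{definition}

Observe that
\begin{equation}\label{eq:mono}
p\le q\quad\text{implies}\quad A(q)\subs A(p)\subs N(q).
\end{equation}

\begin{theorem}\label{tm:labels}
Every separative poset $P$ has a labelling and a dense subset $Q$ such
that
\begin{enumerate}[({L}1)]
\item $|A(p)|<S(P)$ for each $p\in P$,
\item the map $q\mapsto A(q)$ is one-to-one on $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose the elements $h_\zeta$ by transfinite recursion. If $h_\eta$ is
defined for all $\eta\in B$, write
\[
[B]=\{p\in P:p\le h_\eta\text{ for each }\eta\in B\};
\]
in particular $[\empt]=P$. In step $\zeta$ pick, if possible,
$h_\zeta\in P$ such that
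\begin{equation}\tag{$*$}\label{eq:star}
[B]\not\subs P\res h_\zeta\quad
\text{whenever $B\subs\zeta$ and $[B]\ne\empt$.}
\end{equation}
Taking $B=\{\eta\}$ we see that $h_\eta\ne h_\zeta$ for $\eta<\zeta$. So
there is a first step $\delta$ in which no choice is possible. This
defines the labelling.

To check (L1) fix $p\in P$. If $\zeta\in A(p)$, then $[A(p)\cap\zeta]$
contains $p$, so by (\ref{eq:star}) it also contains some
$r\not\le h_\zeta$. Since $P$ is separative, there is $r_\zeta\le r$
incompatible with $h_\zeta$. If $\eta<\zeta$ are in $A(p)$, then
$r_\zeta\le h_\eta$, while $r_\eta$ is incompatible with $h_\eta$. Thus
$\{r_\zeta:\zeta\in A(p)\}$ is an antichain of size $|A(p)|$.

Let $Q$ contain exactly one element from each fibre of the map
$p\mapsto A(p)$. Then (L2) holds. To see that $Q$ is dense, let $r\in P$.
Since $r$ could not be chosen as $h_\delta$, there is $B\subs\delta$ with
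$\empt\ne[B]\subs P\res r$. Pick $p\in[B]$, and then $q\in Q$ with
$A(q)=A(p)$. Now $B\subs A(q)$, so $q\in[B]$ and hence $q\le r$.
\end{proof}

\begin{corollary}\label{cor:noether}
Every quasi-regular space $X$ has a $\pi$-base such that each nonempty
open set is contained in at most $2^{c(X)}$ of its members.
\end{corollary}

\begin{proof}
Apply Theorem \ref{tm:labels} to $\Ro(X)$. By (\ref{eq:mono}) and (L2),
$|Q^{\ge p}|\le 2^{|A(p)|}\le 2^{c(X)}$ for $p\in\Ro(X)$, and each
nonempty open set contains such a $p$.
\end{proof}

\begin{remark}
The antichain in the proof of (L1) is the one used in
\cite[Section 3]{BDMY} to show that in a separative $\kappa$-cc poset
every set has a subset of size $<\kappa$ with the same lower bounds.
Under CH, Theorem \ref{tm:labels} gives $|Q^{\ge p}|\le\omega_1$ for
separative ccc posets. By \cite{BDS}, even GCH does not lower this bound
to $\omega$, unless huge cardinals are inconsistent.
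\end{remark}

We will use the following classical result.

\begin{ntheorem}[Erd\H{o}s, Tarski, \cite{ET}]
For every poset $P$, the cardinal $S(P)$ is either finite, or regular and
uncountable.
\end{ntheorem}

Recall also that if $\kappa$ is regular, then
\begin{equation}\label{eq:arith}
(2^{<\kappa})^{<\kappa}=\kappa^{<\kappa}=2^{<\kappa}.
\end{equation}

\begin{definition}
If $Q$ is a poset and $q\in Q$, let $\Hist_Q(q)$ be the set of finite
sequences $p_0\ge\dots\ge p_n$ in $Q$ with $p_n=q$. We call its elements
{\em histories}.
\end{definition}

Next we pass to types, as in \cite[Section 3]{SS}.

\begin{lemma}\label{lm:count}
Let $P$, its labelling and $Q$ be as in Theorem \ref{tm:labels}, and
assume that $\kappa=S(P)$ is infinite. Then
\begin{enumerate}[(1)]
\item $|\Hist_Q(q)|\le 2^{<\kappa}$ for each $q\in Q$,
\item $\pi(P\res p)\le\bigl|[N(p)]^{<\kappa}\bigr|$ for each $p\in P$.
\end{enumerate}
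\end{lemma}

\begin{proof}
(1) Let $\rho$ be the order isomorphism from $A(q)$ onto the ordinal
$\otp(A(q))<\kappa$. By (\ref{eq:mono}), a history
$s=\seq{p_0,\dots,p_n}\in\Hist_Q(q)$ gives a structure
$\seq{A(q),<,A(p_0),\dots,A(p_n)}$. Put
\[
\tp(s)=\seq{\rho[A(p_i)]:i\le n}\in([\kappa]^{<\kappa})^{<\omega}.
\]
There are at most $2^{<\kappa}$ types by (\ref{eq:arith}). From $q$ and
$\tp(s)$ we get the sets $A(p_i)$ back by applying $\rho^{-1}$, and these
sets determine $s$ by (L2).

(2) The set $Q\cap(P\res p)$ is dense in $P\res p$. By (L1), (L2) and
(\ref{eq:mono}), the map $q\mapsto A(q)$ sends it injectively into
$[N(p)]^{<\kappa}$.
\end{proof}

\section{Three moves suffice}\label{sec:three}

\begin{theorem}\label{tm:main}
Assume that $P$ is a separative poset, and densely many $p\in P$ satisfy
\begin{equation}\tag{\dag}\label{eq:dag}
\pi(P\res p)\le S(P\res p)\quad\text{or}\quad
\pi(P\res p)>2^{<S(P\res p)}.
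\end{equation}
Then $P$ is $3$-tactical.
\end{theorem}

We begin with some reductions, which do not use separativity.

\begin{lemma}\label{lm:local}
A poset $P$ is $k$-tactical provided
\begin{enumerate}[(1)]
\item some dense subset of $P$ is $k$-tactical, or
\item $P\res p$ is $k$-tactical for densely many $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q$ be dense and $k$-tactical, and fix $e:P\to Q$ with
$e(p)\le p$. Given a strategy $\sigma$ on $P$, the restriction $\sigma'$
of $e\circ\sigma$ is a strategy on $Q$, and every $\sigma'$-run is a
$\sigma$-run. Let $\tau'$ be a $k$-tactic on $Q$ simulating $\sigma'$,
and define a $k$-tactic on $P$ by
\[
\tau(p_0,\dots,p_n)=\tau'(e(p_0),\dots,e(p_n)).
\]
If $\seq{p_n:n<\omega}$ is a $\tau$-run, then
\[
e(p_{n+1})\le p_{n+1}\le\tau'(e(p_0),\dots,e(p_n))\le e(p_n).
\]
So it is equivalent to the $\tau'$-run $\seq{e(p_n):n<\omega}$, and hence
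to a $\sigma$-run.

(2) Take a maximal antichain $W$ such that $P\res w$ is $k$-tactical for
each $w\in W$. By (1) it is enough to treat the dense set
$Q=\bigcup_{w\in W}P\res w$. A strategy on $Q$ restricts to a strategy on
each $P\res w$; let $\tau_w$ be a $k$-tactic simulating this restriction.
Put $\tau(s)=\tau_w(\tail_k(s))$ if all terms of $\tail_k(s)$ are in
$P\res w$, and let $\tau(s)$ be the last term of $s$ if there is no such
$w$. Every $\tau$-run stays in one $P\res w$ and is a $\tau_w$-run, so
$\tau$ works.
\end{proof}

\begin{definition}
A poset $P$ is {\em uniform} iff $S(P\res p)=S(P)$ and
$\pi(P\res p)=\pi(P)$ for each $p\in P$.
\end{definition}

Neither $S(P\res p)$ nor $\pi(P\res p)$ increases when $p$ is extended,
so in any poset $P\res p$ is uniform for densely many $p$. If $P$ is
uniform and $S(P)$ is finite, then $S(P)=2$: below two incompatible
elements we would find an antichain of size $2(S(P)-1)\ge S(P)$. If such
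a poset is also separative, then it has only one element.

\begin{definition}
A strategy $\varphi$ has {\em $k$-recall} iff $\tail_k$ is one-to-one on
the set of finite $\varphi$-runs.
\end{definition}

\begin{lemma}\label{lm:recall}
If some strategy on a poset $Q$ has $k$-recall, then $Q$ is $k$-tactical.
\end{lemma}

\begin{proof}
Assume that $\varphi$ has $k$-recall, and let $\sigma$ be any strategy on
$Q$. For a $\varphi$-run $s=\seq{p_0,\dots,p_n}$ write
$p_i'=\varphi(p_0,\dots,p_i)$ and
\[
\sigma^*(s)=\sigma(p'_0,\dots,p'_n)\le\varphi(s).
\]
Given a nonempty finite sequence $t$, there is at most one finite
$\varphi$-run $s$ with $\tail_k(s)=\tail_k(t)$. Put $\tau(t)=\sigma^*(s)$
if $s$ exists, and let $\tau(t)$ be the last term of $t$ otherwise. Then
$\tau$ is a $k$-tactic.

Let $\seq{p_n:n<\omega}$ be a $\tau$-run. By induction on $n$, the
sequence $s=\seq{p_0,\dots,p_n}$ is a $\varphi$-run and
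$\tau(s)=\sigma^*(s)$. Hence
\[
p'_{n+1}\le p_{n+1}\le\sigma(p'_0,\dots,p'_n)\le p'_n,
\]
so $\seq{p'_n:n<\omega}$ is a $\sigma$-run equivalent to
$\seq{p_n:n<\omega}$.
\end{proof}

The next lemma is known. Part (1) is Galvin's coding, see
\cite[Theorem 39]{BJS} and \cite[Section 2]{BDMY}. Part (2) is the usual
thinning out of a well-ordered dense set.

\begin{lemma}\label{lm:galvin}
Let $P$ be a uniform poset with $\kappa=S(P)$ infinite.
\begin{enumerate}[(1)]
\item If $Q\subs P$ is dense and $|\Hist_Q(q)|<\kappa$ for each $q\in Q$,
then $P$ is $2$-tactical.
\item There is a dense $Q\subs P$ with
$|\Hist_Q(q)|<\max(\pi(P),\omega_1)$ for each $q\in Q$.
\end{enumerate}
In particular, if $\pi(P)\le\kappa$, then $P$ is $2$-tactical.
\end{lemma}

\begin{proof}
(1) For each $q\in Q$ choose the values $\varphi(s)$, $s\in\Hist_Q(q)$,
to be pairwise incompatible elements of $Q$ below $q$. On other sequences
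let $\varphi$ return the last term. If $s\cat p$ is a $\varphi$-run and
$s$ ends in $q$, then $s$ is the only member of $\Hist_Q(q)$ with
$p\le\varphi(s)$. So $\varphi$ has $2$-recall, and Lemmas \ref{lm:recall}
and \ref{lm:local} apply.

(2) Enumerate a dense set as $\{d_\alpha:\alpha<\pi(P)\}$, and keep those
indices $\alpha$ for which there is no $\beta<\alpha$ with
$d_\beta\le d_\alpha$. Let $Q$ consist of the elements whose index is
kept. For each $p\in P$ the least $\alpha$ with $d_\alpha\le p$ is kept,
so $Q$ is dense. Moreover
$Q^{\ge d_\alpha}\subs\{d_\beta:\beta\le\alpha\}$, which gives the bound.
\end{proof}

When there are $\kappa$ or more histories, no antichain can hold them.
The following lemma stores them in the labels instead, at the price of
one more move.

\begin{lemma}[Key lemma]\label{lm:key}
Let $P$ be a poset with a labelling, and let $Q\subs P$ be dense. Assume
that for each $q\in Q$
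\begin{enumerate}[(a)]
\item there is an antichain of size $|A(q)|+1$ below $q$,
\item $|\Hist_Q(q)|\le|N(a)|$ for each $a\le q$.
\end{enumerate}
Then some strategy on $Q$ has $3$-recall.
\end{lemma}

We postpone its proof and derive the theorem first.

\begin{proof}[Proof of Theorem \ref{tm:main}]
If $P\res p$ is uniform, then $p$ satisfies (\ref{eq:dag}), because some
extension of $p$ does. So by Lemma \ref{lm:local}(2) we can assume that
$P$ is uniform and that, writing $\kappa=S(P)$, we have
$\pi(P)\le\kappa$ or $\pi(P)>2^{<\kappa}$.

If $\kappa$ is finite, then $P$ has one element and there is nothing to
prove. So let $\kappa$ be regular and uncountable.

\medskip
\noindent{\bf Case 1.} $\pi(P)\le\kappa$.

By Lemma \ref{lm:galvin}, $P$ is even $2$-tactical.

\medskip
\noindent{\bf Case 2.} $\pi(P)>2^{<\kappa}$.

Take the labelling and the dense set $Q$ of Theorem \ref{tm:labels}.
Condition (a) of the Key lemma holds because
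$|A(q)|+1<\kappa=S(P\res q)$. To check (b), let $a\in P$. If we had
$|N(a)|\le2^{<\kappa}$, then Lemma \ref{lm:count}(2) and (\ref{eq:arith})
would give $\pi(P)=\pi(P\res a)\le2^{<\kappa}$. Hence, by Lemma
\ref{lm:count}(1),
\[
|\Hist_Q(q)|\le2^{<\kappa}<|N(a)|\quad\text{for each }q\in Q.
\]
So some strategy on $Q$ has $3$-recall, and $P$ is $3$-tactical by Lemmas
\ref{lm:recall} and \ref{lm:local}(1).
\end{proof}

\begin{proof}[Proof of the Key lemma \ref{lm:key}]
Each move of \NE{} will have two tasks. She goes below some $h_\zeta$,
where $\zeta$ is a code of the current history. This puts $\zeta$ into
$A(p)$, where $p$ is the next move of \E{}, but $A(p)$ may have many
other elements. So in the next round she uses an antichain below $p$ to
mark which element of $A(p)$ was the code.

We fix the following objects in advance.
\begin{enumerate}[(1)]
\item For $q\in Q$, pairwise incompatible elements $a(q,\zeta)\in Q$
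below $q$, where $\zeta\in A(q)\cup\{-1\}$. They exist by (a).
\item For $a\le q$ in $Q$, an injection
$c_{q,a}:\Hist_Q(q)\to N(a)$. It exists by (b).
\item For $a\in Q$ and $\zeta\in N(a)$, an element $b(a,\zeta)\in Q$
below both $a$ and $h_\zeta$.
\end{enumerate}

By recursion on the length we define the strategy $\varphi$. For every
nonempty finite $\varphi$-run $s$ we also define $a_s\in Q$ and an
ordinal $\zeta_s$ such that
\begin{equation}\label{eq:below}
\varphi(s)\le a_s\quad\text{and}\quad\varphi(s)\le h_{\zeta_s}.
\end{equation}
Let $s$ be a finite sequence with last term $q$. Whether $s$ is a
$\varphi$-run depends only on the values of $\varphi$ on shorter
sequences. If it is not, put $\varphi(s)=q$. Assume that it is. Then
$s\in\Hist_Q(q)$.

If $s=\seq{q}$, let $a_s=a(q,-1)$. Otherwise $s=t\cat q$ for a nonempty
$\varphi$-run $t$. Then $q\le\varphi(t)\le h_{\zeta_t}$, so
$\zeta_t\in A(q)$, and we can put
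\[
a_s=a(q,\zeta_t).
\]
In both cases let
\[
\zeta_s=c_{q,a_s}(s)\quad\text{and}\quad\varphi(s)=b(a_s,\zeta_s).
\]
Then (\ref{eq:below}) holds and $\varphi(s)\le q$, so the construction is
complete.

It remains to show that a finite $\varphi$-run is determined by its image
under $\tail_3$. If this image has fewer than three terms, then it is the
whole run. So consider a $\varphi$-run $s\cat q'\cat q''$, where $s$ ends
in $q$. We recover $s$ from $q$, $q'$ and $q''$.

First, $q'\le\varphi(s)\le a_s$. So $a_s$ is the unique member of the
antichain $\{a(q,\zeta):\zeta\in A(q)\cup\{-1\}\}$ which is above $q'$.
Thus $q$ and $q'$ determine $a_s$.

Next,
\[
q''\le\varphi(s\cat q')\le a_{s\cat q'}=a(q',\zeta_s).
\]
So $\zeta_s$ is the unique $\zeta$ with $q''\le a(q',\zeta)$. Thus $q'$
and $q''$ determine $\zeta_s$.

Finally $s=c_{q,a_s}^{-1}(\zeta_s)$.
\end{proof}

Now we can answer the question of the introduction.

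\begin{corollary}\label{cor:main}
Let $X$ be a quasi-regular space on which \NE{} has a winning strategy.
Then she has a winning $3$-tactic provided
\begin{enumerate}[(i)]
\item GCH holds, or
\item CH holds and $X$ is ccc, or
\item $\pi w(U)>2^{c(U)}$ for each nonempty open $U\subs X$.
\end{enumerate}
In particular, GCH implies that Telg\'arsky's conjecture for
quasi-regular spaces fails for every $k\ge3$.
\end{corollary}

\begin{proof}
Let $P=\Ro(X)$. By Lemma \ref{lm:local}(1) and Theorem \ref{tm:main} it
is enough to check (\ref{eq:dag}) for those $U\in P$ for which $P\res U$
is uniform. Put $\kappa=S(P\res U)$. If $\kappa$ is finite, then
$\pi(P\res U)=1\le\kappa$. Otherwise $\kappa$ is regular and uncountable.
In cases (i) and (ii) we then have $2^{<\kappa}=\kappa$, so one of the
two alternatives of (\ref{eq:dag}) holds. In case (iii) we have
$\pi(P\res U)=\pi w(U)>2^{c(U)}\ge2^{<\kappa}$.
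\end{proof}

\begin{remark}
Soyarslan and \"Onal \cite{SO1} obtained $2$-tactics on spaces of
$\pi$-weight at most $\omega_1$, and so, under CH, on separable regular
spaces; see also \cite{SO2} for an extension of Galvin's theorem. In (ii)
the size of $X$ is arbitrary, and nothing is assumed about cardinal
arithmetic above $\omega_1$. Without CH, Theorem \ref{tm:main} shows that
a ccc regular space on which \NE{} has a winning strategy, but no winning
$3$-tactic, has an open subset $U$ with
$\omega_1<\pi w(U)\le2^{\omega}$.
\end{remark}

\section{Three moves without separation axioms}\label{sec:nonregular}

Under GCH only a numerical consequence of quasi-regularity is needed.

\begin{theorem}\label{tm:nonregular}
Assume GCH, and let $X$ be a space such that $\pi w(U)=\pi(\Ro(U))$ for
each nonempty open $U\subs X$. If \NE{} has a winning strategy on $X$,
then she has a winning $3$-tactic.
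\end{theorem}

\begin{proof}
We show that $\Op(X)$ is $3$-tactical. Open subspaces inherit the
assumption, so by Lemma \ref{lm:local}(2) we can assume that $\Op(X)$ is
uniform. Write $\kappa=S(\Op(X))=S(\Ro(X))$ and $\lambda=\pi w(X)$.

If $\kappa=2$, then $\Ro(X)=\{X\}$. So $\lambda=1$, and Lemma
\ref{lm:local}(1) applies. If $\kappa$ is infinite and
$\lambda\le\kappa$, use Lemma \ref{lm:galvin}. Assume therefore that
$\omega<\kappa<\lambda$.

Apply Theorem \ref{tm:labels} to $\Ro(X)$, and regard the resulting
sequence as a labelling of $\Op(X)$. For $V\in\Op(X)$ let $V^*$ be the
interior of the closure of $V$. The sets $h_\zeta$ are regular open, so
$A(V)=A(V^*)$ and $N(V)=N(V^*)$. In particular $|A(V)|<\kappa$, which
gives condition (a) of the Key lemma.

Since $\Ro(V)$ is isomorphic to $\Ro(X)\res V^*$, Lemma \ref{lm:count}(2)
yields
\[
\lambda=\pi w(V)=\pi(\Ro(X)\res V^*)\le2^{|N(V)|}.
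\]
So $N(V)$ is infinite and, by GCH, $\lambda\le|N(V)|^+$. By Lemma
\ref{lm:galvin}(2) there is a dense $Q\subs\Op(X)$ with
$|\Hist_Q(q)|<\lambda$ for each $q\in Q$. Thus
$|\Hist_Q(q)|\le|N(V)|$ for all $q$ and $V$, which gives condition (b).
Now apply Lemmas \ref{lm:key}, \ref{lm:recall} and \ref{lm:local}(1).
\end{proof}

We do not know whether the assumption on the $\pi$-weights can be
omitted.

\section{When two moves suffice}\label{sec:two}

An indexed family of elements of a poset is {\em point-finite} iff no
infinite subfamily has a lower bound.

\begin{theorem}\label{tm:two}
Let $P$ be a uniform separative poset with $\kappa=S(P)$ infinite. Then
$P$ is $2$-tactical provided
\begin{enumerate}[(i)]
\item $\theta^{<\kappa}<\pi(P)$ for each cardinal $\theta<\pi(P)$, or
\item below each element of $P$ there is a point-finite family of size
$2^{<\kappa}$.
\end{enumerate}
\end{theorem}

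\begin{proof}
Take the labelling and the dense set $Q$ of Theorem \ref{tm:labels}.

(i) Write $\lambda=\pi(P)$. By Lemma \ref{lm:galvin} we can assume that
$\lambda>\kappa$. Then Lemma \ref{lm:count}(2) gives $|N(p)|\ge\lambda$
for each $p\in P$. We now argue as in \cite[Proposition 1]{BJS}. Let
$\{d_\alpha:\alpha<\lambda\}$ be dense. Choose pairwise distinct ordinals
$\zeta_\alpha\in N(d_\alpha)$ by recursion, and pick $q_\alpha$ below
both $d_\alpha$ and $h_{\zeta_\alpha}$. The set
$\{q_\alpha:\alpha<\lambda\}$ is dense. If $p\le q_\alpha$, then
$\zeta_\alpha\in A(p)$, so fewer than $\kappa$ of its members are above
$p$. As $\kappa$ is uncountable, Lemma \ref{lm:galvin}(1) applies to this
dense set.

(ii) By Lemma \ref{lm:local}(1) it is enough to simulate a strategy
$\sigma$ on $Q$. This time \NE{} will not know the history. She will have
finitely many candidates for it, and she will continue all of them.

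Call a finite $\sigma$-run $s$ {\em open at} $q\in Q$ iff $s$ is empty or
$q\le\sigma(s)$. Let $\mathcal H_q$ be the family of all finite sets of
runs which are open at $q$. If $s$ is open at $q$, then
$s\cat q\in\Hist_Q(q)$, so $|\mathcal H_q|\le2^{<\kappa}$ by Lemma
\ref{lm:count}(1). Hence we can fix a point-finite family
$\seq{g(q,H):H\in\mathcal H_q}$ of elements of $Q$ below $q$.

For $H\in\mathcal H_q$ fix an enumeration $H=\{s_i:i<\ell\}$. Put
$r_0=g(q,H)$ and $r_{i+1}=\sigma(s_i\cat r_i)$ for $i<\ell$, and write
\[
r(q,H)=r_\ell\quad\text{and}\quad E(q,H)=\{s_i\cat r_i:i<\ell\}.
\]
Since $q\ge r_0\ge\dots\ge r_\ell$, the members of $E(q,H)$ are
$\sigma$-runs which are open at every $p\le r(q,H)$. For $q,p\in Q$ let
\[
H(q,p)=\bigcup\{E(q,H):H\in\mathcal H_q\text{ and }p\le r(q,H)\}.
\]
This union is finite because $r(q,H)\le g(q,H)$. So
$H(q,p)\in\mathcal H_p$, and we can define a $2$-tactic $\tau$ by
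\[
\tau(p)=r(p,\{\empt\})\quad\text{and}\quad\tau(q,p)=r(p,H(q,p)).
\]

Let $\seq{p_n:n<\omega}$ be a $\tau$-run. Put $H_0=\{\empt\}$ and
$H_{n+1}=H(p_n,p_{n+1})$. Then $p_{n+1}\le r(p_n,H_n)$, so
$E(p_n,H_n)\subs H_{n+1}$. Therefore every $s\in H_n$ has an extension
$s\cat p'\in H_{n+1}$ with $p_{n+1}\le p'\le p_n$. Starting from the
empty sequence we obtain an infinite $\sigma$-run equivalent to
$\seq{p_n:n<\omega}$.
\end{proof}

\begin{corollary}\label{cor:two}
Assume GCH. Let $X$ be a quasi-regular space such that $\pi w(U)$ is not
the successor of a singular cardinal for any nonempty open $U\subs X$. If
\NE{} has a winning strategy on $X$, then she has a winning $2$-tactic.
\end{corollary}

\begin{proof}
By Lemmas \ref{lm:local} and \ref{lm:galvin} it is enough to consider a
uniform poset $P=\Ro(X)\res U$ with $\omega<\kappa=S(P)<\pi(P)$. Let
$\kappa\le\theta<\pi(P)$. If $\theta$ is regular, then
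$\theta^{<\kappa}=\theta$. If $\theta$ is singular, then
$\theta^{<\kappa}\le\theta^+<\pi(P)$. So Theorem \ref{tm:two}(i) applies.
\end{proof}

Our last result shows that $2$-recall is available only in the presence
of $\tri$.

\begin{theorem}\label{tm:converse}
If some strategy on a dense subset of a poset $P$ has $2$-recall, then
$P$ has a dense subset $D$ with $|D^{\ge p}|<S(P)$ for each $p\in P$.
\end{theorem}

\begin{proof}
Let $\varphi$ be such a strategy on the dense set $Q$, and put
$D=\{\varphi(q):q\in Q\}$. Clearly $D$ is dense, and it is enough to
estimate $|D^{\ge p}|$ for $p\in Q$. Assume that $q\ne q'$ are in $Q$,
and $p$ is below both $\varphi(q)$ and $\varphi(q')$. If some $r\in Q$
were below both $\varphi(q,p)$ and $\varphi(q',p)$, then $\seq{q,p,r}$
and $\seq{q',p,r}$ would be different $\varphi$-runs with the same last
two terms. So the elements $\varphi(q,p)$ with $p\le\varphi(q)$ are
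pairwise incompatible, and there are fewer than $S(P)$ such $q$.
\end{proof}

\begin{remark}
By \cite{BDS}, {\it if a huge cardinal is consistent, then it is
consistent with GCH that $\tri$ fails for the measure algebra of weight
$\omega_\omega$.} By Theorem \ref{tm:converse}, in that model
``$3$-recall'' cannot be improved to ``$2$-recall'' in the Key lemma.

This algebra is nevertheless $2$-tactical there. Indeed, a positive
element $p$ depends on countably many coordinates. The sets
$\{x\in p:x(\xi)=1\}$, where $\xi$ runs over the other coordinates, form
a point-finite family, so Theorem \ref{tm:two}(ii) applies. Thus a
different example would be needed to show that the number $3$ in
Corollary \ref{cor:main} is optimal.
\end{remark}

\end{document}
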